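\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\ru}{\mathrm u}
\newcommand{\pu}{\mathfrak p^{\mathrm u}}
\newcommand{\ol}{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Lie}{Lie}

\title[The Bruhat order on Hermitian symmetric varieties]{The Bruhat order on Hermitian symmetric varieties:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

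\begin{abstract}
Let $L$ be a Levi factor of a parabolic subgroup with abelian unipotent radical in a simple algebraic group $G$. Gandini and Maffei determined the inclusions among the closures of the Borel orbits in $G/L$, confirming a conjecture of Richardson and Ryan. We give a short and self-contained proof of their theorem, for all types and in every characteristic other than $2$. It consists of one induction, which rests on an elementary inequality between sums of coroots. Panyushev's conjecture on abelian nilradicals follows as a corollary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Bbbk$ be an algebraically closed field with $\chr\Bbbk\neq2$. In an almost simple algebraic group $G$ over $\Bbbk$, consider a maximal torus, a Borel subgroup and a proper parabolic subgroup $T\subset B\subset P$, and assume that the unipotent radical $P^\ru$ is abelian. If $L$ is the Levi factor of $P$ containing $T$, the quotient $G/L$ is known as a \textit{Hermitian symmetric variety}. We are concerned with the \textit{Bruhat order}, that is, the inclusion of closures, on the $B$-orbits in $G/L$ and in $\pu=\Lie(P^\ru)$.

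Write $\Phi=\Phi^+\sqcup\Phi^-$ for the root system, $\Delta$ for the simple roots, and $\Psi\subset\Phi^+$ for the roots of $P^\ru$. Let $W$ and $W_P$ be the Weyl groups of $G$ and $L$, with longest elements $w_0$ and $w_P$. The shortest element of a coset $wW_P$ is denoted by $[w]^P$, and these elements form the set $W^P$. A set $S$ of pairwise orthogonal roots will be called \textit{orthogonal}; it defines the involution $\sigma_S=\prod_{\beta\in S}s_\beta$. If in addition $S\subset\Psi$, we choose root vectors $e_\beta$ and put $e_S=\sum_{\beta\in S}e_\beta\in\pu$ and $x_S=\exp(e_S)L\in G/L$.

\begin{definition}[\cite{GM}]
An \textit{admissible pair} $(v,S)$ consists of an element $v\in W^P$ and an orthogonal set $S\subset\Psi\cap v^{-1}(\Phi^-)$. These pairs form the set $V_L$.
\end{definition}

By Panyushev \cite[Theorem 2.2]{Pa}, the sets $Be_S$ list the $B$-orbits in $\pu$ without repetition. By Richardson \cite[Theorem 5.2.4]{RS2}, in the formulation of \cite{GM}, the sets $Bvx_S$ with $(v,S)\in V_L$ do the same for $G/L$. Hence the following two theorems of Gandini and Maffei \cite[Theorems 1.2 and 1.3]{GM} describe the two Bruhat orders completely, in terms of the Bruhat order $\leq$ of $W$.

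\begin{theorem}[Corollary \ref{cor:nilradical}]\label{thm:A}
For orthogonal sets $R,S\subset\Psi$, the inclusion $Be_R\subset\ol{Be_S}$ is equivalent to $\sigma_{w_P(R)}\leq\sigma_{w_P(S)}$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
For $(u,R),(v,S)\in V_L$, the inclusion $Bux_R\subset\ol{Bvx_S}$ is equivalent to
\begin{equation}\label{eq:RR}
[v\sigma_S]^P\leq[u\sigma_R]^P\leq u\leq v\qquad\text{and}\qquad\sigma_{u(R)}\leq\sigma_{v(S)}.
\end{equation}
\end{theorem}

Theorem \ref{thm:A} had been proposed by Panyushev \cite[Conjecture 6.2]{Pa}, and Theorem \ref{thm:B} by Richardson and Ryan \cite[Conjecture 5.6.2]{RS2}. Before \cite{GM}, the first was known for the classical groups (see \cite{BM} and its references), and Wyser \cite{Wy} had described the order on $G/L$ in type $\mathsf A$. Afterwards, Theorem \ref{thm:A} was generalized to abelian ideals \cite{GMMP} and to nilpotent elements of height $2$ \cite{GMP}. Carmassi \cite{Ca} extended Theorem \ref{thm:B} to simply laced groups in characteristic $2$, by comparison with the result of \cite{GM}.

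The only earlier proof of Theorem \ref{thm:B} that we know is the original one. It first settles the case $u=v$ by a double induction, and then runs a second induction on four quantities. There a simple root $\alpha$ is used to lower both orbits, and the difficulty is that the two lowered orbits must again satisfy \eqref{eq:RR}. After four cases one configuration is left in which this cannot be seen directly. It is handled by means of a second simple root and a sequence of seven claims \cite[Sections 7.1 and 7.2]{GM}.

Our purpose is to show that this difficulty is removed by the following inequality in the dominance order (Lemma \ref{lem:key}):
\begin{equation}\label{eq:intro}
\sigma_{u(R)}\leq\sigma_{v(S)}\quad\Longrightarrow\quad
\sum_{\gamma\in-u(R)}\gamma^\vee\ \leq\sum_{\gamma\in-v(S)}\gamma^\vee .
\end{equation}
Once both orbits have been lowered, the inequality between the involutions persists, and the other conditions reduce to the nonnegativity of two integers $p$ and $q$. By \eqref{eq:intro} we have $p+q\geq0$. If one of the two is negative, then it equals $-1$, and applying $s_\alpha$ to the smaller pair transfers one unit to it from the other. This is the whole inductive step.

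In particular the case $u=v$ needs no separate treatment. We use no result of \cite{GM}, nor the parametrizations of the orbits, the structure of the poset $W^P$, or the Richardson--Springer theory of the order on involutions and on orbits. The method of inducting with minimal parabolic subgroups does come from Richardson and Springer \cite{RS1}, as it does in \cite{GM}. The three geometric lemmas of Sections \ref{sec:orbits} and \ref{sec:parabolic} are known in substance; we indicate their sources and prove them directly. What is new, to our knowledge, is the inequality \eqref{eq:intro} and the induction based on it.

Section \ref{sec:involutions} contains the combinatorics, including \eqref{eq:intro}. Section \ref{sec:orbits} computes three invariants of an orbit, and Section \ref{sec:parabolic} shows how to lower an orbit. Theorem \ref{thm:B} is proved in Section \ref{sec:main}, and Theorem \ref{thm:A} is deduced from it in Section \ref{sec:nilradical}.

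\subsection{Notation and preliminaries}
We write $\pair{\xi}{\beta}$ for the pairing of a coweight $\xi$ with a root $\beta$, and $(\ ,\ )$ for a $W$-invariant scalar product. For coweights, $\xi\leq\xi'$ means that $\xi'-\xi$ is a sum of simple coroots, possibly empty. Let $U_\beta$ be the root subgroup of $\beta$, let $U_\beta^\times=U_\beta\smallsetminus\{1\}$, and let $G_\beta$ be generated by $U_\beta$ and $U_{-\beta}$. Elements of $W$ also stand for representatives in $N_G(T)$. We denote by $P^-\supset L$ the parabolic subgroup opposite to $P$, and by $P_\alpha=B\cup Bs_\alpha B$ the minimal parabolic subgroup of $\alpha\in\Delta$. The map $\exp:\pu\to P^\ru$ is an $L$-equivariant isomorphism of algebraic groups taking $\Bbbk e_\beta$ onto $U_\beta$ \cite[Proposition 5.3]{Se}.

As $P^\ru$ is abelian, $P$ is the maximal parabolic subgroup attached to a simple root which has coefficient $1$ in the highest root \cite[Lemma 2.2]{RRS}. Let $\omega$ be the corresponding fundamental coweight. It equals $1$ on $\Psi$ and $0$ on the roots of $L$, and its stabilizer is $W_P$. Thus, for all $\xi\in W\omega$ and $\beta,\gamma\in\Phi$,
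\begin{gather}
\pair{\xi}{\beta}\in\{-1,0,1\},\label{eq:min}\\
\pair{\xi}{\beta}=\pair{\xi}{\gamma}\neq0\quad\Longrightarrow\quad\beta+\gamma\notin\Phi\cup\{0\}\quad\Longrightarrow\quad(\beta,\gamma)\geq0.\label{eq:acute}
\end{gather}

Besides the basic structure theory of reductive groups, we rely on the following textbook facts.
\begin{enumerate}[\indent (a)]
\item The Bruhat order of $W$ is generated by the relations $w<ws_\beta$, where $\beta$ and $w(\beta)$ are positive roots. Consequently $w\leq w'$ implies $w'(\omega)\leq w(\omega)$.
\item Let $s$ be a simple reflection and $w\leq w'$. If $w<sw$ then $w\leq sw'$, and if $w<ws$ then $w\leq w's$ (the lifting property, \cite[Proposition 2.2.7]{BB}).
\item The closures of the cells $BwB$ ($w\in W$) and $BwP$ ($w\in W^P$) are ordered by the Bruhat order, and those of the cells $BwP^-$ ($w\in W^P$) by its opposite.
\item If a semisimple element $t\in G$ normalizes a closed subgroup $H$, then the Lie algebra of the centralizer of $t$ in $H$ is the space of $t$-fixed vectors in $\Lie(H)$ \cite[9.1]{Bo}.
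\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Involutions and sums of coroots}\label{sec:involutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To an admissible pair $a=(v,S)$ we attach
$$
\lambda_a=v(\omega),\qquad\mu_a=v\sigma_S(\omega),\qquad\Gamma_a=-v(S),\qquad\sigma_a=\sigma_{v(S)}=\sigma_{\Gamma_a}.
$$
The map $a\mapsto(\lambda_a,\Gamma_a)$ identifies $V_L$ with the set of pairs $(\lambda,\Gamma)$ in which $\lambda\in W\omega$ and $\Gamma$ is an orthogonal set of positive roots on which $\lambda$ takes the value $-1$. We will often specify admissible pairs in this form. We have
\begin{equation}\label{eq:mu}
\mu_a=\sigma_a(\lambda_a)=\lambda_a+\sum_{\gamma\in\Gamma_a}\gamma^\vee,
\end{equation}
so $\mu_a$ takes the value $1$ on $\Gamma_a$, and the next lemma is exactly \eqref{eq:intro}.

\begin{lemma}\label{lem:key}
Let $a,b\in V_L$. If $\sigma_b\leq\sigma_a$, then $\mu_b-\lambda_b\leq\mu_a-\lambda_a$.
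\end{lemma}

\begin{proof}
For $w\in W$ and $\xi\in W\omega$ put $d(w,\xi)=w(\xi)-\xi$. For every root $\beta$,
$$
d(ws_\beta,\xi)=d(w,\xi)-\pair{\xi}{\beta}\,w(\beta^\vee),\qquad
d(ws_\beta,s_\beta\xi)=d(w,\xi)+\pair{\xi}{\beta}\,\beta^\vee.
$$
If $\beta$ and $w(\beta)$ are positive, then one of these two is $\geq d(w,\xi)$, whatever the sign of $\pair{\xi}{\beta}$. Following a chain from $\sigma_b$ to $\sigma_a$ as in (a), we therefore find $\xi\in W\omega$ with $d(\sigma_b,\lambda_b)\leq d(\sigma_a,\xi)$. By \eqref{eq:min} and \eqref{eq:mu},
\[
\mu_b-\lambda_b\ \leq\ d(\sigma_a,\xi)=-\sum_{\gamma\in\Gamma_a}\pair{\xi}{\gamma}\,\gamma^\vee\ \leq\ \sum_{\gamma\in\Gamma_a}\gamma^\vee=\mu_a-\lambda_a.\qedhere
\]
\end{proof}

\begin{remark}
The statement was suggested by the monotonicity of the minimal degrees of chains of curves in $G/B$ \cite{FW,Po}. The choice between $\xi$ and $s_\beta\xi$ adapts the familiar way of comparing Parthasarathy--Ranga Rao--Varadarajan weights along the Bruhat order.
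\end{remark}

\begin{lemma}\label{lem:fixed}
Let $a\in V_L$ and $\alpha\in\Delta$ be such that $\sigma_a(\alpha)>0$. If $\pair{\lambda_a}{\alpha}=-1$ or $\pair{\mu_a}{\alpha}=1$, then $\sigma_a(\alpha)=\alpha$.
\end{lemma}

\begin{proof}
Under either assumption, \eqref{eq:acute} gives $\pair{\gamma^\vee}{\alpha}\geq0$ for all $\gamma\in\Gamma_a$. So
$\alpha=\sigma_a(\alpha)+\sum_{\gamma\in\Gamma_a}\pair{\gamma^\vee}{\alpha}\gamma$
expresses a simple root as a sum of positive roots, and $\sigma_a(\alpha)$ must be the only summand.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariants of the $B$-orbits in $G/L$}\label{sec:orbits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\lambda=w(\omega)$, the point $y_\lambda=wL\in G/L$ depends only on $\lambda$. It is fixed by $T$, and by $G_\beta$ whenever $\pair{\lambda}{\beta}=0$.

Let $a=(v,S)\in V_L$. If $\gamma,\delta\in\Gamma_a$ are distinct, then $\gamma+\delta$ is not a root by \eqref{eq:acute}, hence neither is $\gamma-\delta=s_\delta(\gamma+\delta)$. So the groups $G_\gamma$ with $\gamma\in\Gamma_a$ commute with one another. Put
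$$
Z_a=\Big(\prod_{\gamma\in\Gamma_a}U_{-\gamma}^\times\Big)\,y_{\lambda_a},\qquad\cO_a=BZ_a.
$$
The set $Z_a$ contains $vx_S$, and it is a single $T$-orbit because $\Gamma_a$ is linearly independent. Thus $\cO_a=Bvx_S$.

Choose $z\in T$ with $\beta(z)=(-1)^{\pair{\omega}{\beta}}$ for all $\beta\in\Phi$. Then $z^2$ is central, and $L$ is the identity component of the centralizer of $z$. The morphism
$$
\kappa:G/L\longrightarrow G,\qquad gL\longmapsto gzg^{-1},
$$
is equivariant when $G$ acts on itself by conjugation. Up to a translation it is the map used by Springer \cite{Sp}. The following lemma corresponds to \cite[Lemma 4.9]{GM}.

\begin{lemma}\label{lem:cells}
Let $a=(v,S)\in V_L$. Then $\cO_a$ projects onto $BvP/P$ in $G/P$ and onto $Bv\sigma_SP^-/P^-$ in $G/P^-$, and $\kappa(\cO_a)\subset B\sigma_aB$.
\end{lemma}

\begin{proof}
Let $g\in\prod_{\gamma\in\Gamma_a}U_{-\gamma}^\times$, so that $gvL\in\cO_a$. The first assertion holds because $v^{-1}gv\in P$. Put $N=\prod_{\gamma\in\Gamma_a}U_\gamma$, a subgroup of $B\cap vP^-v^{-1}$. The Bruhat decompositions of the commuting groups $G_\gamma$ give $g\in N\sigma_aTN$. Hence $gv\in B\sigma_avP^-=Bv\sigma_SP^-$.

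Finally, $t=vzv^{-1}\in T$ acts by inversion on $U_{-\gamma}$ for $\gamma\in\Gamma_a$, so $\kappa(gvL)=gtg^{-1}=g^2t$. Since $\chr\Bbbk\neq2$, the element $g^2$ lies again in $\prod U_{-\gamma}^\times\subset B\sigma_aB$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The action of a minimal parabolic subgroup}\label{sec:parabolic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\alpha\in\Delta$ and put $s=s_\alpha$. For $a,b\in V_L$ we write $a\sim b$ if $\cO_a$ and $\cO_b$ lie in the same $P_\alpha$-orbit. Since $P_\alpha wB=BwB\cup BswB$, and likewise on the right, Lemma \ref{lem:cells} shows that
\begin{equation}\label{eq:sim}
a\sim b\quad\Longrightarrow\quad\lambda_b\in\{\lambda_a,s\lambda_a\},\quad\mu_b\in\{\mu_a,s\mu_a\},\quad\sigma_b\in\langle s\rangle\sigma_a\langle s\rangle.
\end{equation}
If $\alpha\notin\Gamma_a$, then $s(\Gamma_a)\subset\Phi^+$, so $sa=(s\lambda_a,s(\Gamma_a))$ is an admissible pair. We have $Z_{sa}=sZ_a$, hence
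\begin{equation}\label{eq:reflect}
sa\sim a,\qquad\lambda_{sa}=s\lambda_a,\qquad\mu_{sa}=s\mu_a,\qquad\sigma_{sa}=s\sigma_as.
\end{equation}

The next two lemmas are all that we need of the rank one analysis of \cite{Sp} and \cite[Section 4]{RS1}. The last case of the first proof also occurs in \cite[Proposition 3.7 and Lemma 5.6]{GM}.

\begin{lemma}\label{lem:lower}
For every $a\in V_L$ there is $a'\in V_L$ with $a'\sim a$ and $\sigma_{a'}(\alpha)>0$.
\end{lemma}

\begin{proof}
Write $a=(\lambda,\Gamma)$ and $\sigma=\sigma_a$. We may assume that $\sigma(\alpha)<0$.

\textit{Case} 1: $\sigma(\alpha)\neq-\alpha$. Then $\alpha\notin\Gamma$ and $s\sigma s(\alpha)=-s(\sigma(\alpha))>0$, so we take $a'=sa$.

\textit{Case} 2: $\alpha\in\Gamma$. Take $a'=(\lambda,\Gamma\smallsetminus\{\alpha\})$. Then $\sigma_{a'}(\alpha)=\alpha$ and $Z_a\subset U_{-\alpha}Z_{a'}$.

\textit{Case} 3: $\sigma(\alpha)=-\alpha$ and $\alpha\notin\Gamma$. Here $2\alpha=\sum_{\delta\in\Gamma}n_\delta\delta$, where $n_\delta=\pair{\delta^\vee}{\alpha}$. As $\alpha$ is simple and $\Gamma\subset\Phi^+\smallsetminus\{\alpha\}$, there are $\gamma,\gamma'\in\Gamma$ with $n_\gamma>0>n_{\gamma'}$. Then $\gamma-\alpha$ and $\gamma'+\alpha$ are roots, and \eqref{eq:min} forces $\pair{\lambda}{\alpha}=0$. Therefore $n_\delta=\pair{\lambda}{s_\delta(\alpha)}$, and \eqref{eq:min} gives $n_\gamma=1$ and $n_{\gamma'}=-1$.

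If $\delta\in\Gamma\smallsetminus\{\gamma'\}$, then $(\delta+\alpha,\gamma')<0$, so $\delta+\alpha\notin\Phi$ by \eqref{eq:acute}. In the same way $\delta-\alpha\notin\Phi$ for $\delta\in\Gamma\smallsetminus\{\gamma\}$. Hence every $\delta$ in $\Gamma_0=\Gamma\smallsetminus\{\gamma,\gamma'\}$ is orthogonal to $\alpha$, and $U_{-\delta}$ commutes with $G_\alpha$. It follows that $2\alpha=\gamma-\gamma'$, and that
$$
\gamma',\qquad\beta=\gamma'+\alpha=\tfrac12(\gamma+\gamma'),\qquad\gamma
$$
is a full $\alpha$-string; in particular $\beta$ is orthogonal to $\alpha$. So $a'=(\lambda,\Gamma_0\cup\{\beta\})$ is admissible and $\sigma_{a'}(\alpha)=\alpha$.

The roots $\alpha,\gamma'$ form a basis of a subsystem of type $\mathsf C_2$. As one sees in $\mathrm{Sp}_4$, the group $G_\alpha$ acts by conjugation on $U_{-\gamma}U_{-\beta}U_{-\gamma'}$ as $\mathrm{SL}_2$ acts by congruence on the symmetric $2\times2$ matrices, with $U_{-\gamma}$ and $U_{-\gamma'}$ giving the diagonal entries and $U_{-\beta}$ the off-diagonal one. Since $\chr\Bbbk\neq2$, an invertible symmetric matrix can be diagonalized in this way. Thus an element of $U^\times_{-\beta}$ is $G_\alpha$-conjugate to an element of $U^\times_{-\gamma}U^\times_{-\gamma'}$. As $G_\alpha$ fixes $y_\lambda$ and centralizes the remaining factors, $G_\alpha Z_{a'}$ meets $Z_a$, and $a'\sim a$.
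\end{proof}

\begin{lemma}\label{lem:stable}
If $a\in V_L$ and $\sigma_a(\alpha)<0$, then $\ol{\cO_a}$ is stable under $P_\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cells} and the equivariance of $\kappa$, there is $x\in\cO_a$ with $\kappa(x)\in B\sigma_a$. Conjugation by the semisimple element $\kappa(x)$ is an involution $\vartheta$ of $G$, and the stabilizer of $x$ is $(G^\vartheta)^0$. Since $\sigma_a(-\alpha)>0$, we have $\vartheta(U_{-\alpha})\subset B$. So the $\vartheta$-stable group $H=P_\alpha\cap\vartheta(P_\alpha)$ contains $U_{-\alpha}$.

If $f$ spans $\Lie(U_{-\alpha})$, then $f+\vartheta(f)$ is a $\vartheta$-fixed vector of $\Lie(H)$ outside $\Lie(B)$. By (d), the connected group $K=(H^\vartheta)^0\subset P_\alpha$ is not contained in $B$. The irreducible set $BK$ is then dense in $P_\alpha$, because $B$ has codimension one. As $K$ fixes $x$, we get $\ol{\cO_a}=\ol{BKx}=\ol{P_\alpha x}$.
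\end{proof}

\begin{remark}
Though we will not need it, the known formula $\dim\cO_a=\card\Psi+\frac12(\ell(\sigma_a)+\card\Gamma_a)$ follows by induction on the length $\ell(\sigma_a)$. Indeed $\dim By_\lambda=\card\Psi$. In each of the three cases of Lemma \ref{lem:lower}, the sum $\ell(\sigma)+\card\Gamma$ drops by $2$. The dimension drops by $1$, because $\cO_{a'}\subset\ol{\cO_a}\smallsetminus\cO_a$ and $\cO_a\subset P_\alpha\cO_{a'}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bruhat order on $G/L$}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $a,b\in V_L$ we write
$$
b\preceq a\qquad\text{if}\qquad\lambda_a\leq\lambda_b,\quad\mu_b\leq\mu_a\quad\text{and}\quad\sigma_b\leq\sigma_a.
$$

\begin{theorem}\label{thm:main}
For admissible pairs $a=(v,S)$ and $b=(u,R)$, the following are equivalent:
\begin{enumerate}[\indent i)]
\item $\cO_b\subset\ol{\cO_a}$;
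\item the inequalities \eqref{eq:RR} hold;
\item $b\preceq a$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) $\Rightarrow$ ii). Apply the three morphisms of Lemma \ref{lem:cells}. By (c) we get $u\leq v$, $[v\sigma_S]^P\leq[u\sigma_R]^P$ and $\sigma_b\leq\sigma_a$. Moreover $R$ is orthogonal and $u(R)\subset\Phi^-$, so multiplying $u$ on the right by the reflections $s_\beta$, $\beta\in R$, lowers it at each step. Hence $[u\sigma_R]^P\leq u\sigma_R\leq u$.

ii) $\Rightarrow$ iii). This follows from (a).

iii) $\Rightarrow$ i). We argue by induction on $\ell(\sigma_a)$. If $\sigma_a=1$, then $\sigma_b=1$, so $\Gamma_a=\Gamma_b=\varnothing$ and $\lambda_a\leq\lambda_b=\mu_b\leq\mu_a=\lambda_a$. Thus $a=b$.

Otherwise choose $\alpha\in\Delta$ with $\sigma_a(\alpha)<0$, and use the notation of Section \ref{sec:parabolic}. By Lemma \ref{lem:lower} there are $a'\sim a$ and $b'\sim b$ with $\sigma_{a'}(\alpha)>0$ and $\sigma_{b'}(\alpha)>0$. We will show that $b'$ can be chosen so that $b'\preceq a'$.

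An involution $\tau$ with $\tau(\alpha)>0$ satisfies $\tau<s\tau$ and $\tau<\tau s$. By (b), if it lies below one element of a double coset $\langle s\rangle w\langle s\rangle$, then it lies below all of them. In view of \eqref{eq:sim}, this gives first $\sigma_{a'}<\sigma_a$ and $\sigma_{b'}\leq\sigma_b\leq\sigma_a$, and then
\begin{equation}\label{eq:sigma}
\sigma_{b'}\leq\sigma_{a'}<\sigma_a.
\end{equation}

Again by \eqref{eq:sim}, passing from $a,b$ to $a',b'$ changes the four coweights only by multiples of $\alpha^\vee$. Since $b\preceq a$, we can write
$$
\lambda_{b'}-\lambda_{a'}=p\,\alpha^\vee+\eta,\qquad\mu_{a'}-\mu_{b'}=q\,\alpha^\vee+\zeta,
$$
where $p,q\in\mathbb Z$ and $\eta,\zeta$ are sums of simple coroots other than $\alpha^\vee$. So $b'\preceq a'$ as soon as $p,q\geq0$. Adding the two equalities and applying Lemma \ref{lem:key} to \eqref{eq:sigma}, we obtain
$$
p+q\geq0.
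$$
Pairing them with $\alpha$, on which $\eta$ and $\zeta$ are nonpositive, we obtain
$$
2p\geq\pair{\lambda_{b'}}{\alpha}-\pair{\lambda_{a'}}{\alpha},\qquad
2q\geq\pair{\mu_{a'}}{\alpha}-\pair{\mu_{b'}}{\alpha}.
$$

Suppose that $p<0$. By \eqref{eq:min} we then have $p=-1$ and $\pair{\lambda_{b'}}{\alpha}=-1$, and so $q\geq1$. Lemma \ref{lem:fixed} gives $\sigma_{b'}(\alpha)=\alpha$. Consequently $\alpha\notin\Gamma_{b'}$, the reflection $s$ commutes with $\sigma_{b'}$, and $\pair{\mu_{b'}}{\alpha}=\pair{\lambda_{b'}}{\alpha}$. By \eqref{eq:reflect}, replacing $b'$ with $sb'$ leaves $\sigma_{b'}$ unchanged and adds $\alpha^\vee$ to both $\lambda_{b'}$ and $\mu_{b'}$. This turns $(p,q)$ into $(0,q-1)$.

Suppose instead that $q<0$. Then $q=-1$, $\pair{\mu_{b'}}{\alpha}=1$ and $p\geq1$. Lemma \ref{lem:fixed} applies again. This time the same replacement subtracts $\alpha^\vee$ from both coweights, and turns $(p,q)$ into $(p-1,0)$.

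In every case we have found $b'\sim b$ with $b'\preceq a'$. By \eqref{eq:sigma} the inductive hypothesis applies, so $\cO_{b'}\subset\ol{\cO_{a'}}$. The closed set $\ol{\cO_a}$ is $P_\alpha$-stable by Lemma \ref{lem:stable}. Hence it contains $\cO_{a'}$, then $\cO_{b'}$, and finally $\cO_b$.
\end{proof}

\subsection{An example in $\mathrm{Sp}_4$}
The following example shows the passage from $b'$ to $sb'$ at work. Take $\alpha_1=\varepsilon_1-\varepsilon_2$ and $\alpha_2=2\varepsilon_2$, and denote the elements $\frac12(\pm\varepsilon_1\pm\varepsilon_2)$ of $W\omega$ by their signs. Let
$$
a=({-}{-},\{\varepsilon_1+\varepsilon_2\}),\qquad b=({-}{-},\{2\varepsilon_2\}).
$$
Then $\mu_a={+}{+}$, $\mu_b={-}{+}$ and $\sigma_b=s_2<s_2s_1s_2=\sigma_a$, so $b\preceq a$. For $\alpha=\alpha_2$, Lemma \ref{lem:lower} produces $a'=({-}{+},\{\alpha_1\})$ and $b'=({-}{-},\varnothing)$. We find $\lambda_{b'}-\lambda_{a'}=-\alpha_2^\vee$ and $\mu_{a'}-\mu_{b'}=\alpha_1^\vee+\alpha_2^\vee$, that is, $(p,q)=(-1,1)$. Thus $b'\not\preceq a'$, whereas $s_2b'=({-}{+},\varnothing)\preceq a'$.

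%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bruhat order on $\pu$}\label{sec:nilradical}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The case $u=v$, on which the induction of \cite{GM} is based, is now a consequence of the general one.

\begin{corollary}\label{cor:nilradical}
Let $R,S\subset\Psi$ be orthogonal.
\begin{enumerate}[\indent i)]
\item If $(v,R)$ and $(v,S)$ are admissible, then $Bvx_R\subset\ol{Bvx_S}$ if and only if $\sigma_{v(R)}\leq\sigma_{v(S)}$.
\item $Be_R\subset\ol{Be_S}$ if and only if $\sigma_{w_P(R)}\leq\sigma_{w_P(S)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
i). For $a=(v,S)$ and $b=(v,R)$ we have $\lambda_a=\lambda_b$. By Lemma \ref{lem:key}, the inequality $\sigma_b\leq\sigma_a$ is therefore equivalent to $b\preceq a$, and Theorem \ref{thm:main} applies.

ii). Take $v=w_0w_P\in W^P$. Then $v(\Psi)\subset\Phi^-$ and $v^{-1}Bv=(P^-)^\ru\,(B\cap L)$. Also $Be_S=(B\cap L)e_S$, because the abelian group $P^\ru$ acts trivially on its Lie algebra. So the open immersion
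$$
(P^-)^\ru\times\pu\longrightarrow G/L,\qquad(g,e)\longmapsto vg\exp(e)L,
$$
given by the big cell, maps $(P^-)^\ru\times Be_S$ onto $Bvx_S$, and likewise for $R$. By i), the inclusion $Be_R\subset\ol{Be_S}$ is equivalent to $\sigma_{v(R)}\leq\sigma_{v(S)}$. Conjugation by $w_0$ is an automorphism of the Bruhat order, and it transforms this inequality into $\sigma_{w_P(R)}\leq\sigma_{w_P(S)}$.
\end{proof}

\end{document}
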